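\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{sat}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{kor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem*{defi*}{Definition}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BN}{\mathbb N}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BS}{\mathbb S}
\newcommand{\BP}{\mathbb P}
\newcommand{\CV}{\mathcal V}
\newcommand{\CK}{\mathcal K}
\newcommand{\tM}{\widetilde M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\NND}{NND}
\DeclareMathOperator{\nnd}{nnd}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\MS}{SS}

\begin{document}

\title[Bounded Geodesic Combinatorics]{Rigidity of Bounded Geodesic Combinatorics in Higher Dimensions}
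\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The Three Gap Theorem says that finitely many successive iterates of a point under a rotation cut the circle into arcs of at most three lengths. Biringer and Schmidt \cite{BS} gave it two Riemannian interpretations. The first concerns orbits of isometries, and has since been sharpened considerably for flat tori (see \cite{HM}, \cite{Sh}, \cite{Zo} and their references). The second concerns equally spaced points on geodesics and leads to a rigidity problem, which is the subject of this paper.

Manifolds are connected and of dimension at least two, and metrics are $C^\infty$. For a finite subset $X$ of a Riemannian manifold $M^k$, let $\nnd(x,X)$ be the distance from $x\in X$ to $X\setminus\{x\}$, and let $\NND(X)$ be the set of these numbers (empty if $|X|=1$).

\begin{defi*}[Bounded Geodesic Combinatorics, \cite{BS}]
A closed Riemannian manifold has \emph{bounded geodesic combinatorics} if there is $K\in\BN$ such that
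$$|\NND(\{\gamma(iT)\mid i=0,\ldots,n\})|\le K$$
for all geodesics $\gamma$, all $T\in\BR$ and all $n\in\BN$.
\end{defi*}

A manifold is \emph{Zoll} if its unit speed geodesics are all periodic with the same least period. It is an \emph{$SC$-manifold} if they are also simple. Biringer and Schmidt showed that products of compact symmetric spaces and $SC$-manifolds have bounded geodesic combinatorics, and raised the possibility that nothing else does. They confirmed this for surfaces, assuming analyticity or positive curvature in the case of $\BS^2$ and $\BR\BP^2$. Their proof uses intersections of curves in a surface and Innami's characterization of flat $2$-tori \cite{In}. We know of no earlier rigidity theorem for this property in dimension three or more.

Our first theorem holds in every dimension. Recall that a \emph{Clifford--Wolf translation} is an isometry that moves all points the same distance.

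\begin{sat}[Splitting]\label{split}
Let $M$ be a closed Riemannian manifold with bounded geodesic combinatorics. Then every deck transformation of the universal cover $\tM$ is a Clifford--Wolf translation, the center of $\pi_1(M)$ has finite index, and $\tM$ is isometric to $M_0\times\BR^r$ with $M_0$ compact.
\end{sat}

\begin{kor}\label{asph}
A closed aspherical Riemannian manifold has bounded geodesic combinatorics if and only if it is a flat torus.
\end{kor}

The other half of the theorem for surfaces extends to all even dimensions, with no assumption of analyticity or on curvature.

\begin{sat}[Rigidity of Even-Dimensional Spheres]\label{even}
Let $k$ be even. A Riemannian manifold homeomorphic to $\BS^k$ has bounded geodesic combinatorics if and only if it is Zoll. A metric on $\BR\BP^k$ has bounded geodesic combinatorics if and only if it is round.
\end{sat}

In dimension three the analogous statement fails, and so does the classification suggested in \cite{BS}. A \emph{Berger sphere} is obtained from a round $\BS^3$ by multiplying lengths along the Hopf circles by a constant other than $1$. These spaces are not symmetric, not products and not Zoll, but they have bounded geodesic combinatorics. Our last theorem gives the complete list.

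\begin{sat}[Classification in Dimension 3]\label{three}
A closed Riemannian $3$-manifold has bounded geodesic combinatorics if and only if it is one of the following:
\begin{itemize}
\item a flat torus;
\item the product of a Zoll $2$-sphere and a circle;
\item $\BR\BP^2\times\BS^1$ or $(\BS^2\times\BS^1)/\{\pm1\}$, with round factors;
\item a Zoll $3$-sphere;
\item a round $\BS^3$ modulo a finite group of unit quaternions acting by left multiplication;
\item a Berger sphere modulo a finite, possibly trivial, subgroup of the Hopf circle action.
\end{itemize}
\end{sat}

All three proofs start from one observation. A geodesic close to a closed geodesic nearly closes up, and its failure to do so is measured by a Jacobi field. Bounded geodesic combinatorics forces this field to have constant length. We prove this in Section 2, after discussing examples in Section 1. Section 3 applies it to minimizing closed geodesics, Section 4 to those found by Morse theory, and Section 5 treats dimension three.

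\section{Geodesic Orbit Spaces and Zoll Manifolds}\label{examples}

In this section we check that the manifolds listed above do have bounded geodesic combinatorics.

A \emph{geodesic orbit space} is a manifold in which each geodesic is an orbit of a one-parameter group of isometries \cite{KV}. By \cite[Theorem 1]{BS}, orbit segments of isometries of a fixed closed manifold have a bounded number of nearest neighbor distances. So closed geodesic orbit spaces have bounded geodesic combinatorics. This is the argument used in \cite{BS} for symmetric spaces.

The first and third items of Theorem \ref{three} are symmetric spaces. In the fifth, geodesics are orbits of right multiplications. In the sixth, they are orbits of one-parameter subgroups of $U(2)$, which commutes with the Hopf action. Zoll $2$-spheres are $SC$-manifolds \cite{GG}, so the second item is covered by \cite[Corollary 2]{BS}. For the remaining examples we remove the simplicity assumption from \cite[Proposition 2]{BS}.

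\begin{prop}\label{zoll}
Closed Zoll manifolds have bounded geodesic combinatorics.
\end{prop}

\begin{proof}
Let $\ell$ be the least period and $\rho$ the distance on $\BR/\ell\BZ$. We claim there are constants $A,B$ such that for each unit speed geodesic $\gamma$ there is a set $Q\subset\BR/\ell\BZ$, $1\le |Q|\le B$, with
\begin{equation}\label{cross}
\dist(\gamma(s),\gamma(t))<\rho(s,t)\ \Longrightarrow\ \rho(s,Q)\le A\dist(\gamma(s),\gamma(t)).
\end{equation}
The hypothesis implies $\rho(s,t)\ge\inj(M)$, and the set of such triples $(\gamma,s,t)$ is compact. So we may work near one triple $(\gamma_0,s_0,t_0)$, and may assume $\gamma_0(s_0)=\gamma_0(t_0)$. The two velocities there are not equal, as $\ell$ is the least period, and a geodesic never has opposite velocities at one point. Embed $M$ in Euclidean space. For $\gamma$ near $\gamma_0$, the map $G(s,t)=\gamma(s)-\gamma(t)$ is then uniformly bi-Lipschitz on a small closed square about $(s_0,t_0)$. If $(s_1,t_1)$ minimizes $|G|$ on the square, then $|s-s_1|\le C|G(s,t)-G(s_1,t_1)|\le 2C|G(s,t)|$. Putting $s_1$ in $Q$ proves the claim.

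Let $Y=\{iT\mid 0\le i\le n\}\subset\BR/\ell\BZ$ and $r(s)=\nnd(s,Y)$. By the Three Gap Theorem, $r$ takes at most three values. If $\nnd(\gamma(s),\gamma(Y))\ne r(s)$, then some $t\in Y\setminus\{s\}$ has $\dist(\gamma(s),\gamma(t))<r(s)$, possibly with $\gamma(t)=\gamma(s)$. By \eqref{cross}, $\rho(s,Q)\le Ar(s)$. Points with a given value of $r$ are $r$-separated, so at most $B(2A+1)$ of them satisfy this inequality. Hence $K=3+3B(2A+1)$ is a bound.
\end{proof}

\section{Nearly Closed Geodesics and Jacobi Fields}

This section extracts from bounded geodesic combinatorics the only information that we will use.

Let $\phi^t$ be the geodesic flow on $TM$, let $SM$ be the unit tangent bundle, and let $Z_L\subset SM$ be the set of vectors fixed by $\phi^L$. A \emph{closed geodesic} $c$ will have unit speed and a specified period $L>0$, not necessarily the least one. Put $v=c'(0)$ and $R=R(\cdot,c')c'$. We identify $T_vTM$ with the space of Jacobi fields along $c$ by $J\mapsto(J(0),J'(0))$. The map $P=d\phi^L_v$ is given by $PJ(t)=J(t+L)$ and preserves
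$$\omega(J,Y)=\la J,Y'\ra-\la J',Y\ra .$$
Thus $\im(P-I)$ is the $\omega$-complement $\ker(P-I)^\omega$. In a chart of $TM$ about $v$ induced by a chart of $M$, write
$$\delta(w)=\phi^L(w)-w,$$
and let $\delta_1(w)$ be the component of $\delta(w)$ in the base.

\begin{defi*}[Return Fields, Steady Fields]
A \emph{return field} along $c$ is a Jacobi field of the form $\lim\delta(v_j)/\eps_j$, where $v_j\to v$ in $TM$ and $\eps_j\in\BR\setminus\{0\}$. A Jacobi field $J$ is \emph{steady} if the functions
$$|J|,\qquad \la RJ,J\ra,\qquad \la(3R''+4R^2)J,J\ra$$
are constant. A complete manifold \emph{has steady returns} if all return fields along all its closed geodesics are steady.
\end{defi*}

If $|J|$ is constant, then the tangential part of $J$ is a constant multiple of $c'$, the normal part $J^\perp$ has constant length, and
\begin{equation}\label{const}
\la J,J'\ra=0,\qquad |J'|^2=\la RJ,J\ra .
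\end{equation}
Having steady returns passes to Riemannian covers and to factors of Riemannian products.

\begin{lem}[Returns Are Steady]\label{steady}
A closed manifold with bounded geodesic combinatorics has steady returns.
\end{lem}

The idea is to sample a nearly closed geodesic for two laps, so that each point of the first lap has its counterpart in the second as nearest neighbor.

\begin{proof}
Let $J=\lim\delta(v_j)/\eps_j\ne0$. Then $\eps_j\to0$, and we may assume $\eps_j>0$. Let $\gamma_j$ be the unit speed geodesic in the direction $v_j$, and put $L_j=L|v_j|$ and $\beta_j(t)=\gamma_j(t+L_j)$. In local coordinates, $(\beta_j-\gamma_j)/\eps_j\to J$ in $C^1$ on bounded intervals.

The curve $c$ has finitely many self-crossing points. Let $\Delta$ be a compact interval of length less than $L$, with left endpoint $s$, such that $c(\Delta)$ avoids them. Let $m$ be a prime larger than the multiplicity of $c$. For $\sigma\ge0$ consider the $2m$ equally spaced points
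$$\gamma_j(t_i),\qquad t_i=s+i(L_j+\sigma)/m,\quad 0\le i<2m.$$
As $j\to\infty$ and $\sigma\to0$ they converge to the points $c(s+iL/m)$. If $s+iL/m\in\Delta$, then only the indices $i$ and $i+m$ give this limit. So, for large $j$ and small $\sigma$, each of the numbers
\begin{equation}\label{values}
\dist(\gamma_j(t_i),\beta_j(t_i+\sigma)),\qquad s+iL/m\in\Delta,
\end{equation}
is zero or a nearest neighbor distance. They therefore take at most $K+1$ values. This property of a finite list of numbers is preserved under limits. Note also that a continuous function taking at most $K+1$ values on $\Delta\cap(s+\frac Lm\BZ)$, for arbitrarily large $m$, is constant on $\Delta$.

Take $\sigma=0$, divide \eqref{values} by $\eps_j$ and let $j\to\infty$. We find that $|J|$ is constant on each $\Delta$, hence everywhere.

Now fix a small $\sigma>0$. Write $\beta_j(t)=\exp_{\gamma_j(t+u_j(t))}w_j(t)$, with $w_j$ normal to $\gamma_j$. Then $u_j=O(\eps_j)$ and $w_j/\eps_j\to J^\perp$ in $C^1$. The expansion of the metric in Fermi coordinates gives
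$$1=|\beta_j'|^2=(1+u_j')^2(1-\la Rw_j,w_j\ra)+|w_j'|^2+o(\eps_j^2),$$
so $u_j'=o(\eps_j^2)$ by \eqref{const}. If $U_\sigma(t)$ is the Hessian at $c(t)$ of the distance from $c(t-\sigma)$, it follows that
$$\dist(\gamma_j(t-\sigma),\beta_j(t))=\sigma+u_j(0)+\tfrac12\eps_j^2\la U_\sigma J,J\ra(t)+o(\eps_j^2).$$
Hence $\la U_\sigma J,J\ra$ takes at most $K+1$ values at the times $s+i(L+\sigma)/m+\sigma$, with $i$ as in \eqref{values}. The Jacobi equation gives, on normal vectors,
$$\sigma U_\sigma=I-\frac{\sigma^2}{3}R+\frac{\sigma^3}{12}R'-\frac{\sigma^4}{180}(3R''+4R^2)+O(\sigma^5).$$
Suppose the coefficients of $\sigma\la U_\sigma J,J\ra$ of order less than $l$ are constant in $t$. Subtract them, divide by $\sigma^l$, and let $\sigma\to0$ with $m$ fixed. As $m$ is arbitrarily large, the coefficient of order $l$ is constant as well. Induction finishes the proof.
\end{proof}

\begin{lem}\label{basic}
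Let $c$ be a closed geodesic in a manifold with steady returns.
\begin{enumerate}
\item Every element of $\im(P-I)$ is a return field.
\item There is $C$ with $|\delta|\le C|\delta_1|$ near $v$. In particular, every geodesic loop $[0,L]\to M$ with initial velocity near $v$ closes smoothly.
\item If every return field lies in $\im(P-I)$, then $Z_L$ is a submanifold near $v$, with $T_vZ_L=\ker(P-I)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $d\delta_v=P-I$. If (2) failed, there would be a nonzero return field with $J(0)=0$, and it would not have constant length. For (3), let $\Pi$ be a linear projection onto $\im(P-I)$. Near $v$, the set $\{\Pi\delta=0\}$ is a submanifold tangent to $\ker(P-I)$. The map $\delta$ vanishes on it near $v$, since otherwise there would be a nonzero return field in $\ker\Pi$. Its tangent vectors are then periodic Jacobi fields. These do not change the speed, so the submanifold lies in $SM$.
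\end{proof}

\section{Splitting the Universal Cover}

In this section we prove Theorem \ref{split}. Throughout, $M$ is closed and has steady returns, and $\Gamma$ is the deck group of $\tM$.

\begin{lem}\label{CW}
Each $h\in\Gamma\setminus\{1\}$ has constant displacement, denoted $|h|$. For each $x\in\tM$ and $e\in T_x\tM$ there are a unit speed geodesic $c$ with $c(0)=x$ and $c(t+|h|)=hc(t)$, and a Jacobi field $J$ of constant length along $c$ with $J(0)=e$.
\end{lem}

\begin{proof}
The Lipschitz function $f(y)=\dist(y,hy)$ attains its minimum $L$. At a minimum point $x$, every minimizing segment from $x$ to $hx$ projects to a closed geodesic. For $y$ near $x$, a minimizing segment from $y$ to $hy$ is close to one of these, so its projection closes smoothly by Lemma \ref{basic}(2). If $o$ is its midpoint, then $y'\mapsto\dist(y',o)+\dist(o,hy')$ is smooth near $y$, touches $f$ from above at $y$, and has zero derivative there. Thus $df=0$ almost everywhere near $x$. The set of minimum points is therefore open and closed, and $f$ is constant.

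Next, join $x$ to $h\exp_x(se)$ by a minimizing geodesic defined on $[0,L]$. Along a sequence $s\to0$ these converge to a minimizing segment from $x$ to $hx$, which extends to a geodesic $c$ translated by $h$. The projections $v_s$ of their initial velocities satisfy $\delta_1(v_s)=se+o(s)$. By Lemma \ref{basic}(2), a subsequence of $\delta(v_s)/s$ converges. The limit is a return field with $J(0)=e$.
\end{proof}

Conjugate elements of $\Gamma$ have the same displacement, so conjugacy classes are finite. As $\Gamma$ is finitely generated, its center has finite index. Fix a subgroup $\Gamma_0\cong\BZ^r$ of finite index.

\begin{lem}\label{affine}
For each homomorphism $\alpha:\Gamma_0\to\BR$ there is a smooth function $u$ on $\tM$, with parallel gradient, such that $u(hx)=u(x)+\alpha(h)$ for all $h\in\Gamma_0$.
\end{lem}

The function is borrowed from weak KAM theory \cite{Fa}. The last step of the proof is modeled on the Cheeger--Gromoll splitting theorem \cite{CG}, with the Jacobi fields of Lemma \ref{CW} in place of a curvature bound.

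\begin{proof}
Assume $\alpha\neq0$. Since $|h|$ is comparable to word length, we may scale $\alpha$ so that $\sup_{h\ne1}\alpha(h)/|h|=1$. Fix $o\in\tM$ and set
$$u(x)=\inf_{h\in\Gamma_0}\big(\alpha(h)+\dist(ho,x)\big)\ \ge\ -\dist(o,x).$$
This function is $1$-Lipschitz and has the required equivariance. Along a unit speed geodesic $\gamma$, the function $t-u(\gamma(t))$ is nondecreasing. Call $\gamma:\BR\to\tM$ \emph{calibrated} if it is constant. A calibrated geodesic is globally minimizing.

We first find one calibrated geodesic. Given $\eta>0$, choose $g\neq1$ with $\alpha(g)\ge(1-\eta)|g|$. Positive powers of $g$ satisfy the same inequality, so we may assume $|g|\ge\eta^{-1/2}$. On a minimizing segment from $o$ to $go$, the total increase of $t-u$ is at most $\eta|g|$. So on some subsegment of length $\eta^{-1/2}$ it is at most $2\eta^{1/2}$. Move the midpoints of these subsegments into a compact set by $\Gamma_0$ and let $\eta\to0$. A subsequence converges to a calibrated geodesic $\gamma$.

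Since $\tM/\Gamma_0$ is compact, there are $h_j\in\Gamma_0$ and times with $t_j-s_j\to\infty$ such that $\dist(h_j\gamma(s_j),\gamma(t_j))\to0$. Both $|h_j|$ and $\alpha(h_j)$ equal $t_j-s_j+o(1)$. Thus
$$|h_j|\to\infty,\qquad |h_j|-\alpha(h_j)\to0 .$$

Now fix any $x$ and $e\in T_x\tM$, and let $c_j,J_j$ be given by Lemma \ref{CW} for $h_j$. The increase of $t-u(c_j(t))$ on $[-|h_j|,|h_j|]$ tends to zero, and $|J_j'(0)|$ is bounded by \eqref{const}. In the limit we get a calibrated geodesic $c$ with $c(0)=x$, and a Jacobi field $J$ of constant length along it with $J(0)=e$. For $T>0$ and all $y$,
$$T-\dist(y,c(T))\ \le\ u(y)-u(x)\ \le\ \dist(y,c(-T))-T .$$
Both bounds are smooth near $x$ and vanish there. In particular $u$ is differentiable at $x$. The Hessian of $\dist(\cdot,c(T))$ in the direction $e$ is at most the index form of $(1-t/T)J^\perp$ on $[0,T]$. By \eqref{const} this equals $|J^\perp|^2/T$. The same bound holds for $c(-T)$. Letting $T\to\infty$, we obtain
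$$u(\exp_x se)+u(\exp_x(-se))-2u(x)=o(s^2).$$
A continuous function on $\BR$ whose second symmetric derivative vanishes everywhere is affine, by a classical theorem of Schwarz. So $u$ is affine along every geodesic, and $u(\exp_xe)=u(x)+du_x(e)$. Hence $u$ is smooth, with zero Hessian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split} and Corollary \ref{asph}]
By Lemma \ref{steady} the results above apply, and only the splitting remains. Apply Lemma \ref{affine} to the coordinates of $\Gamma_0\cong\BZ^r$. The resulting functions $u_1,\ldots,u_r$ have linearly independent parallel gradients, so $\tM=M_0\times\BR^r$ by de Rham's theorem. The factor $M_0$ is a fiber of the induced map $\tM/\Gamma_0\to\BR^r/\BZ^r$, and is therefore compact.

If $M$ is aspherical, then $M_0$ is closed and contractible, hence a point. The Clifford--Wolf translations of $\BR^r$ are the ordinary translations, so $M$ is a flat torus. The converse was noted in Section \ref{examples}.
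\end{proof}

\section{Morse Theory and Even-Dimensional Spheres}

We next show that the closed geodesics carrying the homology of the free loop space $\Lambda M$ are spread evenly over $M$, and deduce Theorem \ref{even}. (For a different way of recognizing Zoll metrics in the loop space, see \cite{MaSu}.) Again $M^k$ is closed and has steady returns.

We use the usual finite dimensional models of $\Lambda M$. Given $a>0$ and $m>a/\inj(M)^2$, let $\Lambda$ be the manifold of broken geodesic loops $(x_0,\ldots,x_{m-1})$ whose energy $E=m\sum\dist(x_i,x_{i+1})^2$ is less than $a$. The function $E:\Lambda\to[0,a)$ is smooth and proper, and its sublevel sets are homotopy equivalent to those in $\Lambda M$. Let $\ev:\Lambda\to M$ be the map to $x_0$. For $0<L^2<a$, we identify the critical set at level $L^2$ with $Z_L$. At $p\in Z_L$, the null space of the Hessian is $\ker(P-I)$. We parametrize loops $q$ near $p$ on $[0,L]$, and write $w(q)\in TM$ for the initial velocity.

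Call $\eta\in T_p^*\Lambda$ a \emph{limit covector} if $\eta=\lim dE(q_j)/\eps_j$ for some $q_j\to p$ and $\eps_j\ne0$.

\begin{lem}\label{dict}
If $\eta\ne0$ is such a limit, then $\delta(w(q_j))/\eps_j$ converges to a return field $J$, and
\begin{equation}\label{eta}
\eta(Y)=-2L\,\omega(J,Y)\qquad\text{for }Y\in\ker(P-I).
\end{equation}
Moreover, $\eta$ is not the pullback of a covector by $\ev$.
\end{lem}

\begin{proof}
Put $t_i=iL/m$ for $1\le i\le m$. By the first variation formula, $\eta(Y)=2L\sum\la a_i,Y(t_i)\ra$, where $a_i$ is the limit of $\eps_j^{-1}$ times the incoming minus the outgoing velocity of $q_j$ at $t_i$. Let $J_i$ be the Jacobi field with $J_i(t_i)=0$ and $J_i'(t_i)=a_i$. The geodesic with velocity $w(q_j)$ is obtained from $q_j$ by omitting these turns. Linearizing gives $J=\sum PJ_i$, and \eqref{eta} follows. If $\eta$ is a pullback, then $a_m$ is the only nonzero $a_i$. So $J(0)=0$ and $J'(0)\neq0$, which is impossible for a steady field.
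\end{proof}

The sets $Z_L$ may be very degenerate, so we use the Morse theory of sheaves of Kashiwara and Schapira \cite{KS}. A bounded complex $\mathcal F$ of sheaves of $\BQ$-vector spaces on a manifold $X$ has a \emph{microsupport} $\MS(\mathcal F)$. This is a closed conic subset of $T^*X$ whose projection is the support of $\mathcal F$. We need three facts about it.
\begin{enumerate}
\item[(F1)] If $f:X\to\BR$ is smooth and $\mathcal G$ is a complex on $\BR$, then $\MS(f^{-1}\mathcal G)$ and $\MS(f^!\mathcal G)$ lie in the closure of $\BR\,df$. In a distinguished triangle, the microsupport of each term lies in the union of the other two. \cite[6.4.4, 6.2.8, 5.1.3]
\item[(F2)] If $f:X\to Y$ is proper on the support of $\mathcal F$ and $\eta\in\MS(Rf_*\mathcal F)$, then $f^*\eta\in\MS(\mathcal F)$ at some point of the fiber. The converse holds when $f$ is a closed embedding. \cite[5.4.4]
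\item[(F3)] If $\MS(\mathcal F)$ lies in the zero section, the cohomology sheaves of $\mathcal F$ are locally constant. \cite[5.4.5]
\end{enumerate}

Let $\CV_L$ be the restriction of $R\Gamma_{\{E\ge L^2\}}\BQ_\Lambda$ to $\{E=L^2\}$, extended by zero. Its stalk at a point $p$ of this level has cohomology $\varinjlim_{U\ni p}H^*(U,U\cap\{E<L^2\})$, the usual critical group of $p$. So $\CV_L$ is supported on $Z_L$. Along a Morse--Bott critical manifold, it is a local system of rank one placed in the degree given by the index. As $E$ is proper,
$$C^*(L):=H^*(Z_L;\CV_L)=\varinjlim_{\eps\to0}H^*(\{E<L^2+\eps\},\{E<L^2\}),$$
and this does not depend on the model $\Lambda$. By the deformation lemma \cite[2.7.2]{KS}, applied to $RE_*\BQ_\Lambda$, the rational cohomology of the sublevel sets does not change across an interval of levels on which $C^*(L)=0$.

\begin{lem}[Local Constancy]\label{local}
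The groups $V^q_x=H^q(Z_L\cap S_xM;\CV_L)$ form local systems $V^q$ on $M$, and there is a spectral sequence $H^p(M;V^q)\Rightarrow C^{p+q}(L)$. Every element of $\MS(\CV_L)$ is a limit covector.
\end{lem}

\begin{proof}
There is a distinguished triangle
$$\CV_L\to\BQ_{\{E\le L^2\}}\to R\Gamma_{\{E<L^2\}}\BQ_\Lambda\to\CV_L[1].$$
The second term is $E^{-1}\BQ_{(-\infty,L^2]}$. The third is $E^!R\Gamma_{(-\infty,L^2)}\BQ_\BR$, up to a shift and an orientation sheaf. So (F1) gives the last assertion. By Lemma \ref{dict}, (F2) and (F3), the cohomology sheaves of $R\ev_*\CV_L$ are locally constant. Their stalks are the $V_x^q$ by proper base change, and the spectral sequence is that of Leray.
\end{proof}

Regard $\CV_L$ as a complex on $SM$, and let $\pi:SM\to M$ be the projection. The cup product gives maps of local systems
$$R^{k-1}\pi_*\BQ\otimes V^q\to V^{q+k-1}.$$
We call this multiplication by $\zeta$, where $\zeta$ generates $H^{k-1}(S_xM)$. If $Z_L$ omits a point of $S_xM$, then $\zeta$ restricts to zero on $Z_L\cap S_xM$. A map of local systems that vanishes at one point vanishes everywhere, so
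\begin{equation}\label{zeta}
Z_L\ne SM\quad\Longrightarrow\quad \zeta\cdot V^*=0 .
\end{equation}

\begin{prop}\label{besse}
If $M$ is homeomorphic to an even-dimensional sphere and has steady returns, then $Z_L=SM$ for some $L$.
\end{prop}

\begin{proof}
The first nontrivial homotopy group of $\Lambda M$ is $\pi_{k-1}(\Lambda M)=\BZ$, so $H^{k-1}(\Lambda M,M;\BQ)\neq0$. Therefore $C^*(L)\ne0$ for some $L>0$, and there is a nonzero class $\alpha\in V^q$ for some $q$. The local systems are constant, and the spectral sequence has only the columns $p=0$ and $p=k$. It is a module over the Leray spectral sequence of $\pi$, in which $d_k\zeta$ is, up to sign, the Euler class. As $\chi(M)=2$, this class is nonzero, and so $(d_k\zeta)\cdot\alpha\neq0$ in $H^k(M)\otimes V^q$. But
$$(d_k\zeta)\cdot\alpha=d_k(\zeta\cdot\alpha)\pm\zeta\cdot d_k\alpha .$$
Thus $\zeta\cdot V^*\ne0$, and \eqref{zeta} applies.
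\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Sufficiency is Proposition \ref{zoll}. Conversely, Lemma \ref{steady} and Proposition \ref{besse}, applied to $\tM$, show that all geodesics are closed. A topological $k$-sphere with this property is Zoll, by Gromoll--Grove \cite{GG} for $k=2$ and by Radeschi--Wilking \cite{RW} for $k\ge4$. A metric on $\BR\BP^k$ with this property is round, by Pries \cite{Pr} for $k=2$ and by Lin--Schmidt \cite{LS} for $k\ge4$.
\end{proof}

We record one more consequence for the next section.

\begin{lem}\label{full}
If $k=3$ and $Z_L$ contains $SU$ for a nonempty open set $U\subset M$, then $Z_L=SM$.
\end{lem}

\begin{proof}
Since $\ker(P-I)$ is tangent to $SM$, the critical manifold $SU$ is Morse--Bott. So for $x\in U$, the restriction of $\CV_L$ to the simply connected sphere $S_xM$ is a shifted constant sheaf. Hence $\zeta\cdot V_x^*\neq0$, and \eqref{zeta} applies.
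\end{proof}

\section{Three-Manifolds with Bounded Geodesic Combinatorics}

We now prove Theorem \ref{three}. The main work concerns finite fundamental groups. Until the final proof, assume that $M$ is a closed $3$-manifold with steady returns, that $\pi_1(M)$ is finite, and that $M$ does not have constant curvature. Then $M$ is orientable, and we fix an orientation.

Let $\CK$ be the symmetric tensor for which $\CK(e,e)$ is the sectional curvature of $e^\perp$ when $|e|=1$. Call a unit speed geodesic \emph{round} if, on normal vectors, $R=\kappa I$ for a constant $\kappa$. If $v$ is tangent to a round geodesic, then $\CK$ is scalar on $v^\perp$. Where $\CK$ itself is not scalar, this leaves at most four choices of $v$. With two distinct eigenvalues, $v$ is an eigenvector for the simple one. With eigenvalues $k_1<k_2<k_3$ and unit eigenvectors $e_i$, it is proportional to $\pm\sqrt{k_2-k_1}\,e_1\pm\sqrt{k_3-k_2}\,e_3$.

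\subsection{Twisted closed geodesics}
Let $J$ be a unit normal Jacobi field along a unit speed geodesic $c$, with $|J'|$ constant, and put $\nu=c'\times J$. For a constant $b$ and a function $\lambda$ we have
$$J'=b\nu,\qquad \nu'=-bJ,\qquad RJ=b^2J,\qquad R\nu=\lambda\nu .$$
The Jacobi equation for $Y=y_1J+y_2\nu$ becomes
\begin{equation}\label{jac}
y_1'=2by_2+\omega_0,\qquad y_2''+(\lambda+3b^2)y_2=-2b\,\omega_0,
\end{equation}
where $\omega_0$ is the constant $\omega(J,Y)$. By \eqref{const}, this applies to any steady unit normal field. Since $R'J=b(b^2-\lambda)\nu$, we have $\la R'J,J\ra=0$, and differentiating gives $\la R''J,J\ra=2b^2(\lambda-b^2)$. Hence \emph{if $J$ is steady and $b\ne0$, then $\lambda$ is constant.}

Call a closed geodesic \emph{twisted} if it is not round and carries a steady unit normal field.

\begin{lem}\label{nonround}
Let $c$ be a closed geodesic that is not round. If $c$ is not twisted, then $Z_L$ is a neighborhood of $v$ in $SM$. If $c$ is twisted, then $J$ is unique up to sign, $PJ=J$, and $Z_L$ is near $v$ a hypersurface of $SM$ with tangent space $\ker(P-I)=\{Y\in T_vSM\mid\omega(J,Y)=0\}$.
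\end{lem}

\begin{proof}
We have $(P-I)(tc')=Lc'$. If $c$ is not twisted, all return fields are multiples of $c'$, and Lemma \ref{basic}(3) applies.

Suppose $c$ is twisted. Any other steady unit normal field $J_1$ satisfies $RJ_1=|J_1'|^2J_1$. On an interval where $\lambda\ne b^2$ it therefore equals $\pm J$ or $\pm\nu$, and the latter would give $\lambda=|\nu'|^2=b^2$. This proves uniqueness, so $PJ=\pm J$. Consider the Jacobi field $Y=tJ+y\nu$, where $y=0$ if $b=0$ and $y=2b/(b^2-\lambda)$ otherwise. If $PJ=-J$, then $(P-I)Y$ is unbounded, contrary to Lemma \ref{basic}(1). So $PJ=J$ and $(P-I)Y=LJ$. Thus $\im(P-I)$ is the span of $c'$ and $J$, and it contains all return fields. Apply Lemma \ref{basic}(3) again.
\end{proof}

\begin{prop}\label{berger}
If $M$ has a twisted closed geodesic, it is the quotient of a Berger sphere by a finite subgroup of the Hopf action.
\end{prop}

\begin{proof}
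An iterate of the geodesic lifts to a twisted closed geodesic of $\tM$, of period $L$ say. We work first in $\tM$. By Lemma \ref{nonround}, the twisted vectors of $Z_L$ form a flow invariant hypersurface of $S\tM$. Let $W$ be a component. Its tangent spaces determine $\pm J$, so $b$ and $\lambda(0)$ are smooth functions on $W$.

We claim that $b$ is constant on $W$, and that $\lambda$ is too if $b\ne0$. It suffices to show that both are locally constant where $b\ne0$. There, $\lambda$ is flow invariant. All solutions of \eqref{jac} with $\omega_0=0$ are $L$-periodic, so $\lambda+3b^2=\vartheta^2$ with $\vartheta$ a positive multiple of $2\pi/L$. In particular $\lambda+3b^2$ is locally constant. Now consider the tangent vector $Y$ to $W$ with $Y(0)=0$ and $Y'(0)=\nu$. It is tangent to the curve $W\cap S_x\tM$, along which the derivative of $v$ is $\nu$. So the derivative of $J(0)$ is a multiple of $\nu$. As $\lambda=\CK(J,J)$ and $\CK(J,\nu)=0$, we get $d\lambda(Y)=0$. By \eqref{jac}, $Y$ has coefficients
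$$(y_1,y_2)=\big(2b\vartheta^{-2}(1-\cos\vartheta t),\ \vartheta^{-1}\sin\vartheta t\big).$$
By flow invariance, $d\lambda$ also kills $c'$ and the fields obtained by translating these coefficients in time. Together they span $T_vW$. This proves the claim.

Next, $W$ is compact. Consider a limit of geodesics in $W$. If $b\neq0$, its operator $R$ has the distinct eigenvalues $b^2$ and $\lambda$, so it is not round. If $b=0$ and it is round, then $R=0$. In that case $P-I$ has rank at least two on normal fields, whereas this rank is one on $W$, contradicting semicontinuity. So the limit is not round. It is not interior to $Z_L$, so by Lemma \ref{nonround} it is twisted and belongs to $W$.

Define a metric connection by $D_XY=\nabla_XY-b\,X\times Y$. The $D$-horizontal lift of $X$ at $v\in W$ is $(X,bX\times v)$. It is tangent to $W$, because $\la J,bX\times v\ra=\la b\nu,X\ra$. So $W$ is invariant under $D$-parallel transport. The holonomy group of $D$ is then a connected subgroup of $SO(3)$ that is not transitive on the sphere, and it fixes a vector. We obtain a unit field $\xi$ on $\tM$ with
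\begin{equation}\label{sasaki}
\nabla_X\xi=b\,X\times\xi .
\end{equation}
As $\tM$ is compact and simply connected, $\xi$ is not parallel, so $b\ne0$. Differentiating \eqref{sasaki} gives $R(X,Y)\xi=b^2(\la Y,\xi\ra X-\la X,\xi\ra Y)$. Hence
\begin{equation}\label{tensor}
\CK=b^2I+f\,\xi\otimes\xi
\end{equation}
for some function $f$. For $v\in W$ we have $\CK(\nu,\nu)=b^2$ and $\CK(J,J)=\lambda\neq b^2$. Therefore $f\ne0$, $\xi\perp\nu$, and $\lambda-b^2=f(1-\la v,\xi\ra^2)$. Since $D$-parallel transport preserves $W$ and $\la v,\xi\ra$, the function $f$ is constant. Up to scale, $\tM$ is thus a compact simply connected Sasakian space form. By Tanno's classification \cite{Ta}, it is a Berger sphere, with Hopf field $\xi$.

Finally, let $h\ne1$ be a deck transformation. It preserves $\pm\xi$, so it induces an isometry $\bar h$ of the round base $\BS^2$. By Lemma \ref{CW}, $h$ translates a geodesic through every point. If these are all Hopf circles, then $\bar h$ is the identity and $h$ preserves $\xi$.

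Otherwise, one of them projects to a twisted closed geodesic of $M$, with $J$ proportional to the normal part of $\xi$. Since $PJ=J$, the map $h$ preserves $\xi$, and $\bar h$ is a rotation. By Lemma \ref{nonround}, $h$ translates a three-parameter family of geodesics. These project to oriented circles preserved by $\bar h$, and each circle is the projection of a one-parameter family of geodesics. A nontrivial rotation preserves only a one-parameter family of oriented circles, so again $\bar h$ is the identity. An isometry that preserves $\xi$ and covers the identity belongs to the Hopf action.
\end{proof}

\subsection{Round closed geodesics}
The aim of this subsection is to show that the closed geodesics of $M$ cannot all be round.

\begin{lem}\label{round}
For a round closed geodesic, one of the following holds.
\begin{enumerate}
\item[(i)] Near $v$, the set $Z_L$ is the graph of a unit vector field, and its tangent spaces are $\ker(P-I)$.
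\item[(ii)] $\kappa>0$ and $P=I$ on $T_vSM$.
\end{enumerate}
\end{lem}

\begin{proof}
If $0$ and $L$ are not conjugate times, then $\delta_1$ has invertible derivative along the fiber of $TM$, so $\{\delta_1=0\}$ is the graph of a vector field. By Lemma \ref{basic}(2) this is the fixed set of $\phi^L$. Its tangent spaces $\ker d\delta_1$ therefore equal $\ker(P-I)$, and it lies in $SM$. This is (i).

Otherwise $\kappa>0$ and $\sqrt\kappa L\in\pi\BZ$. On normal fields, $P(e_1,e_2)=(Oe_1,Oe_2)$ for an orthogonal map $O$. The field $(P-I)(0,e)$ has constant length and vanishes at $0$, so $O=I$.
\end{proof}

\begin{lem}\label{killing}
Suppose an open subset $N$ of $Z_L$ is the graph of a smooth unit field $\xi$, and that $(T_vN)^\omega$ consists of fields of constant length for each $v\in N$. Then $\xi$ is Killing, and $\la\phi^Lw,\xi\ra=\la w,\xi\ra$ for $w\in TM$ near $N$.
\end{lem}

By Lemma \ref{basic}(1), the hypothesis holds in case (i) of Lemma \ref{round}.

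\begin{proof}
The space $(T_vN)^\omega$ is three-dimensional, and its nonzero elements never vanish. So they satisfy $J'=B(t)J$ for an endomorphism $B(t)$, which is skew by \eqref{const}. Taking $\omega$-complements, $d\phi^t(T_vN)$ is the graph of the transpose $-B(t)$. Thus each $\phi^t(N)$ is locally the graph of a unit field with skew covariant derivative, that is, of a Killing field. Since $Z_L$ is flow invariant, $N$ is tangent to the flow, and these fields agree for nearby values of $t$. They continue $\xi$ along $c|_{[0,L]}$, returning to $\xi$ at time $L$. The inner product of a Killing field with the velocity of a geodesic is constant, and the Lemma follows.
\end{proof}

\begin{lem}[Parity]\label{parity}
Assume that every closed geodesic of $M$ is round. Let $x$ be a point at which $\CK$ has the largest number of distinct eigenvalues. For $p\in Z_L\cap S_xM$, the cohomology of the stalk of $\CV_L$ at $p$ is either zero, or one-dimensional and in even degree.
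\end{lem}

\begin{proof}
By Schur's lemma, $\CK$ is not scalar at $x$. Near $x$, the possible directions of round geodesics form two or four smooth unit vector fields with disjoint graphs. Let $\xi$ be the one through $p$. Near $p$, the set $Z_L$ lies in the submanifold $N\subset\Lambda$ of loops with vertices $\exp_y(iL\xi(y)/m)$, $0\le i<m$. This is a local section of $\ev$. So, locally, $\CV_L$ is the direct image of a complex $\mathcal G$ on $N$. Every covector on $N$ is the restriction of a pullback by $\ev$. By (F2) and Lemmas \ref{dict} and \ref{local}, $\MS(\mathcal G)$ lies in the zero section, so $\mathcal G$ has locally constant cohomology.

Assume the stalk at $p$ is nonzero. After shrinking $N$, it follows that $N$ is an open subset of $Z_L$. By (F2) and Lemma \ref{local},
\begin{equation}\label{conormal}
\text{every covector conormal to $N$ is a limit covector.}
\end{equation}

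We check the hypothesis of Lemma \ref{killing} at a point of $N$ of type (ii). Let $J\in(TN)^\omega$. The form $\omega(J,\cdot)$ on $\ker(P-I)=TSM$ extends to a covector conormal to $N$. By \eqref{conormal} and \eqref{eta}, $J$ differs from a return field by a multiple of $c'$, so it has constant length. Thus Lemma \ref{killing} applies to $N$.

The null space of the Hessian of $E$ at $p$ contains $T_pN$, which is complementary to the based loops. So the index $\iota$ of $p$ is its index as a based loop, namely the number of conjugate points in $(0,L)$. Along a round geodesic these have multiplicity two, so $\iota$ is even. If $p$ has type (i), then $N$ is Morse--Bott near $p$ and we are done.

Suppose $p$ has type (ii). By the splitting lemma \cite{GM}, there are coordinates near $p$ in which $E-L^2$ is the sum of a nondegenerate quadratic form of index $\iota$ and a function $S$ on a complementary $5$-manifold $\Sigma\supset N$. Here $T_p\Sigma=\ker(P-I)$, and the Hessian of $S$ vanishes at $p$. For $w\in TM$ let $z(w)\in\BR^2$ be its component in an orthonormal frame of $\xi^\perp$. Put $A=\nabla\xi$ at $x$. For $Y\in T_p\Sigma$,
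$$dz(Y)=Y'(0)-AY(0).$$
So $\ev(q)$ and $z(w(q))$ are coordinates on $\Sigma$, in which $N=\{z=0\}$. The critical points of $S$ are exactly the points of $N$, and $|dS|=o(|z|)$ as we approach $p$. We will show that $S$ is strictly monotone in the radial direction of $z$.

The normal Jacobi fields of constant length along $c$ satisfy $J'\perp J$ and $|J'|^2=\kappa|J|^2$. They therefore form the two complementary planes
$$H_\pm=\{J\mid J'(0)=\pm AJ(0)\},$$
and $H_-$ is the normal part of $(T_pN)^\omega$. Take $q_j\in\Sigma\setminus N$ tending to $p$, and put $\eps_j=|dS(q_j)|$. After passing to a subsequence, Lemma \ref{dict} gives a limit covector $\eta$ and a return field $J$. By \eqref{eta}, $J^\perp$ is nonzero and depends linearly on $\eta|_{T_p\Sigma}$. The set of all these limits $\eta|_{T_p\Sigma}$ is connected, since $N$ has codimension two in $\Sigma$. So the fields $J^\perp$ all lie in the same one of the planes $H_\pm$. This plane is $H_-$. Indeed, apply \eqref{conormal} to a conormal covector that is nonzero on $T_p\Sigma$, and project the approximating points to $\Sigma$ in the split coordinates. This leaves $dS$ unchanged, and gives a limit that annihilates $T_pN$.

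Let $z_j=z(w(q_j))$, and assume $z_j/|z_j|\to\hat z$. Then
$$z(\phi^Lw(q_j))=z_j-2\eps_jAJ(0)+o(\eps_j).$$
By Lemma \ref{killing}, the left side has length $|z_j|$. Since $\eps_j=o(|z_j|)$, we get $\la\hat z,AJ(0)\ra=0$. On $\xi^\perp$ the map $A$ is a nonzero multiple of a quarter turn, so $J^\perp(0)$ is a nonzero multiple of $\hat z$. By \eqref{eta}, the radial derivative of $S$ at $q_j$, divided by $\eps_j$, tends to $-2L\la J(0),\hat z\ra\ne0$.

As the sequence was arbitrary, the radial derivative is nowhere zero on $\Sigma\setminus N$ near $p$, and so has a constant sign. The local homeomorphism $z\mapsto\sqrt{|S|}\,z/|z|$ turns $S$ into $\pm|z|^2$. The stalk is therefore $\BQ$, in degree $\iota$ or $\iota+2$.
\end{proof}

\begin{prop}\label{exists}
$M$ has a closed geodesic that is not round.
\end{prop}

\begin{proof}
Suppose not. We may pass to the universal cover, so that $M$ is a homotopy $3$-sphere. Take $x$ as in Lemma \ref{parity}. If $C^*(L)\neq0$, then $Z_L$ meets $S_xM$ by Lemma \ref{local}. At most four directions at $x$ give closed geodesics, so there are only finitely many such $L$ below any bound.

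For each of them, $V^*_x$ is the direct sum of the stalks at the points of $Z_L\cap S_xM$. Reversal of loops pairs off these stalks. So $V^q$ vanishes for odd $q$ and has even dimension for even $q$. The spectral sequence gives $C^1(L)=0$ and $C^0(L)=V^0$. With no critical groups in degree one, those in degree zero survive in the homology of $(\Lambda M,M)$. As $\Lambda M$ is connected, $V^0=0$ for all $L$. Consequently $C^3(L)=0$ and $C^2(L)=V^2$. With no critical groups in degrees one and three,
$$\dim H_2(\Lambda M,M;\BQ)=\sum_L\dim C^2(L),$$
which is even or infinite. But $\Lambda M$ is simply connected and $\pi_2(\Lambda M)=\pi_3(M)=\BZ$, so this dimension is $1$.
\end{proof}

\subsection{The classification}

\begin{prop}\label{zollthree}
If $M$ has no twisted closed geodesic, then it is simply connected and Zoll.
\end{prop}

Dittmer \cite{Di} has recently shown that a simply connected $3$-manifold with all geodesics closed is Zoll. We must also treat quotients, and our argument does not use his theorem.

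\begin{proof}
We first show that
\begin{equation}\label{all}
Z_L=SM\text{ whenever $Z_L$ contains a geodesic that is not round.}
\end{equation}
Let $\Omega\subset SM$ be the open, flow invariant set of vectors whose geodesics are not round. By Lemma \ref{nonround}, $Z_L\cap\Omega$ is open and closed in $\Omega$, so it contains a component $\Omega_0$. If $\CK$ were scalar throughout $\pi(\Omega_0)$, then Schur's lemma would make the geodesics of $\Omega_0$ round. So $\Omega_0$ meets $SU$ for a ball $U$ on which $\CK$ is nowhere scalar. The open set $\Omega\cap SU$ omits at most four points of each fiber, so it is connected and dense in $SU$. Hence $SU\subset Z_L$, and Lemma \ref{full} gives \eqref{all}.

By Proposition \ref{exists}, the flow on $SM$ is periodic. Let $\ell$ be its least period, and suppose that some geodesic has least period $L<\ell$. By \eqref{all}, every geodesic of $Z_L$ is round. The map $\phi^L$ is a nontrivial diffeomorphism of $SM$ of finite order, so its derivative at a fixed point is never the identity. Thus every point of $Z_L$ has type (i). A component of $Z_L$ is then a finite cover $M'$ of $M$. By Lemma \ref{killing}, it carries a unit Killing field $\xi$ whose orbits have period $L$.

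Equation \eqref{sasaki} holds on $M'$ for some function $b$, constant along the orbits of $\xi$. Along an orbit, the normal fields with $J'=bJ\times\xi$ are tangent to $Z_L$, hence periodic. So on the plane of normal fields with $J'=-bJ\times\xi$, the map $P$ is a rotation by $\pm2bL$. This gives $b\ell\in\pi\BZ$, so $b$ is constant. It is nonzero because $\pi_1(M')$ is finite. Now \eqref{tensor} holds, with $f$ invariant under $\xi$ and not identically zero.

Choose an orbit on which $f\ne0$, and a nearby geodesic $\gamma$ not tangent to $\xi$. Let $J$ be the normal part of $\xi$ along $\gamma$, scaled to unit length. Then $J'=b\nu$, so \eqref{jac} applies, and
$$\lambda-b^2=f\,(1-\la\gamma',\xi\ra^2)$$
is small and nowhere zero. Take a solution of \eqref{jac} with $\omega_0=1$, $y_2(0)=-1/(2b)$ and $y_2'(0)=0$. Over one period of the flow on $SM'$, the function $y_2$ stays close to $-1/(2b)$, which is the solution when $\lambda\equiv b^2$. All normal Jacobi fields are periodic, so integrating both equations of \eqref{jac} over this period gives
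$$\int(\lambda-b^2)\,y_2\,dt=0 .$$
The integrand is nowhere zero, a contradiction. Hence $M$ is Zoll.

By connectedness, $\phi^\ell$ acts on $S\tM$ as the derivative of a single deck transformation $h$. Reversing geodesics shows that $h=h^{-1}$. Every deck transformation translates a geodesic, and so is a power of $h$. If $h\ne1$, then $|h|=\ell$, and all geodesics from any $x\in\tM$ minimize until they meet at $hx$. That is, $\tM$ is a wiedersehen manifold. Such manifolds are round by the theorem of Berger, Kazdan, Weinstein and Yang (\cite[Appendices D and E]{Be}, \cite{Ya}), contrary to our standing assumption. So $M$ is simply connected.
\end{proof}

We now drop the standing assumptions of this section.

\begin{proof}[Proof of Theorem \ref{three}]
The listed manifolds have bounded geodesic combinatorics by Section \ref{examples}. Conversely, suppose $M^3$ has this property. It has steady returns, and $\tM=M_0\times\BR^r$ by Theorem \ref{split}. Since $M_0$ is closed and simply connected, $r\ne2$. If $r=3$, then $M$ is a flat torus.

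If $r=1$, then $M_0$ is a $2$-sphere with steady returns. It is Zoll by Proposition \ref{besse} and \cite{GG}. Deck transformations preserve the splitting, and both their components have constant displacement. So they act on $\BR$ by translations, and their image in the isometry group of $M_0$ acts freely. If this image is trivial, then $M=M_0\times\BS^1$. Otherwise it has order two, and the quotient of $M_0$ is a projective plane with all geodesics closed. By \cite{Pr}, $M_0$ is round. The deck group is then a lattice in $\{\pm1\}\times\BR$ that projects onto $\{\pm1\}$. It is either $\{\pm1\}\times\ell\BZ$ or generated by some $(-1,\ell)$, which gives the third item of the list.

Let $r=0$. If $M$ has constant curvature, its deck group is a finite group of Clifford--Wolf translations of the round $\BS^3$. Such a group is conjugate in $O(4)$ to a group of left multiplications \cite[Section 7.6]{Wo}. Otherwise Proposition \ref{berger} or Proposition \ref{zollthree} applies. In the latter case $M$ is a $3$-sphere by Perelman's theorem.
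\end{proof}

\subsection{Remarks}
Theorems \ref{split} and \ref{even} use only that return fields have constant length. The two curvature conditions in the definition of a steady field are needed only in Section 5.

We have not classified the simply connected examples of dimension four or more, apart from even-dimensional spheres. The results above suggest amending the question of \cite{BS}: is every closed simply connected manifold with bounded geodesic combinatorics a product of Zoll manifolds and a geodesic orbit space? Theorem \ref{three} shows that this is so in dimension three.

\begin{thebibliography}{MaSu}

\bibitem[Be]{Be} A. L. Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem[BS]{BS} I. Biringer and B. Schmidt, \emph{The three gap theorem and Riemannian geometry}, Geom. Dedicata 136 (2008); arXiv:0803.1250.

\bibitem[CG]{CG} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971).

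\bibitem[Di]{Di} J. Dittmer, \emph{The Berger conjecture for three dimensional manifolds}, arXiv:2610.41006.

\bibitem[Fa]{Fa} A. Fathi, \emph{Th\'eor\`eme KAM faible et th\'eorie de Mather sur les syst\`emes lagrangiens}, C. R. Acad. Sci. Paris 324 (1997).

\bibitem[GG]{GG} D. Gromoll and K. Grove, \emph{On metrics on $S^2$ all of whose geodesics are closed}, Invent. Math. 65 (1981).

\bibitem[GM]{GM} D. Gromoll and W. Meyer, \emph{On differentiable functions with isolated critical points}, Topology 8 (1969).

\bibitem[HM]{HM} A. Haynes and J. Marklof, \emph{A five distance theorem for Kronecker sequences}, Int. Math. Res. Not. (2022); arXiv:2009.08444.

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[KV]{KV} O. Kowalski and L. Vanhecke, \emph{Riemannian manifolds with homogeneous geodesics}, Boll. Un. Mat. Ital. B (7) 5 (1991).

\bibitem[LS]{LS} S. Lin and B. Schmidt, \emph{Real projective spaces with all geodesics closed}, Geom. Funct. Anal. 27 (2017).

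\bibitem[MaSu]{MaSu} M. Mazzucchelli and S. Suhr, \emph{A min-max characterization of Zoll Riemannian metrics}, arXiv:1809.08689.

\bibitem[Pr]{Pr} C. Pries, \emph{Geodesics closed on the projective plane}, Geom. Funct. Anal. 18 (2009); arXiv:0710.0951.

\bibitem[RW]{RW} M. Radeschi and B. Wilking, \emph{On the Berger conjecture for manifolds all of whose geodesics are closed}, Invent. Math. 210 (2017).

\bibitem[Sh]{Sh} N. Shulga, \emph{Nine-distance theorem and growth of best-approximation denominators}, arXiv:2608.01443.

\bibitem[Ta]{Ta} S. Tanno, \emph{Sasakian manifolds with constant $\phi$-holomorphic sectional curvature}, T\^ohoku Math. J. 21 (1969).

\bibitem[Wo]{Wo} J. A. Wolf, \emph{Spaces of constant curvature}, 6th ed., AMS Chelsea, 2011.

\bibitem[Ya]{Ya} C. T. Yang, \emph{Odd-dimensional wiedersehen manifolds are spheres}, J. Differential Geom. 15 (1980).

\bibitem[Zo]{Zo} E. Zorin, \emph{Kronecker sequences beyond the torus: nearest-neighbour distances and best returns}, arXiv:2609.13027.

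\end{thebibliography}

\end{document}
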